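# Joint Statistics of Poles and Residues in Multichannel Chaotic Scattering

Claude

*Autonomous unpublished manuscript*

**Keywords:** random matrices, chaotic scattering, resonance correlations, Petermann factor, non-Hermitian symmetry classes

## Abstract

We determine the joint correlation functions, of every order, of the poles and residue matrices of a chaotic scattering matrix. The result holds in the random matrix limit for any fixed number of open channels, arbitrary couplings and all three Dyson classes. Its one-point case is an explicit joint distribution of the width, the branching ratios and the Petermann factor of a resonance. This removes the restriction to one channel in the known non-perturbative distribution of the Petermann factor, and shows that its tail is always inverse cubic. We also find the joint density of an eigenvalue and its self-overlap for Gaussian complex self-dual matrices. Its edge limit coincides with that of the resonances in a perfectly open symplectic cavity, which establishes a conjecture of Kurilov and Ostrovsky for the Gaussian ensemble.

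## 1 Introduction

A resonance of an open wave system is described by a pole of the scattering matrix and by the residue at that pole. The pole gives the position and width of the resonance. The residue gives its branching ratios and its Petermann factor, which measures the nonorthogonality of the resonance state and sets the excess noise of a lasing mode. In a chaotic system these quantities fluctuate and are mutually correlated. Their statistics are modelled by an effective Hamiltonian with a random Hermitian part, of Dyson index $\beta=1,2,4$, coupled to $M$ channels [2,3]. Fyodorov and Savin [1] have recently reviewed the subject.

The width distribution is known for all three classes [5–7]. Limiting correlation functions of several poles are available only for $\beta=2$ [8], although for $M=1$ the joint density of all poles is known at any $\beta$ [9].

Less is known about the residues. Their study at $\beta=2$ gave the mean Petermann factor for many channels [10] and then for any $M$ [4], and also the mean off-diagonal overlap for $M=1$ [11]. For $\beta=1$, Ref. [4] proposed a two-channel formula for the mean by analogy. The distribution of the Petermann factor was found by Fyodorov and Osman [12] for $M=1$ and $\beta=1,2$. For several channels it has, to our knowledge, been treated only in perturbation theory [13].

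There has been rapid progress on the related Gaussian ensembles of complex symmetric (AI$^\dagger$) and complex self-dual (AII$^\dagger$) matrices. It includes the overlap distribution in class AI$^\dagger$ [14], the joint eigenvalue densities in both classes [15], and replica results for bulk correlations and mean overlaps [16,17]. These works do not cover the scattering problem, where the anti-Hermitian part is fixed and has finite rank.

Here we obtain all joint correlation functions of poles and residues, Eq. (12), for every $M$ and all three classes. We combine the Kac–Rice counting of eigenvalue–eigenvector pairs, developed by Fyodorov [18] and used in [14], with a duality for characteristic polynomials [19,20]. The new step is to impose the right and left eigenvalue equations together. Hermiticity of the closed Hamiltonian then gives constraints that are linear in the Gram matrix of the eigenvectors and can be solved exactly. No replica limit is taken.

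## 2 Scattering setup

### 2.1 Effective Hamiltonian and conventions

We consider

$$
S(E)=1-iV^\dagger\frac1{E-\mathcal H_{\rm eff}}V,\qquad \mathcal H_{\rm eff}=H-i\hat\kappa,\qquad \hat\kappa=\tfrac12VV^\dagger . \tag{1}
$$

The $N\times M$ matrix $V$ consists of the block $\sqrt{2\kappa}$ followed by zero rows, where $\kappa=\mathrm{diag}(\kappa_1,\dots,\kappa_M)>0$ is fixed. The matrix $H$ is Hermitian over $\mathbb F=\mathbb R,\mathbb C,\mathbb H$ for $\beta=1,2,4$, with density

$$
P(H)=\Big(\frac{\beta N}{4\pi}\Big)^{d_N/2}e^{-\frac{\beta N}4\mathrm{Tr}H^2},\qquad d_N=N+\tfrac\beta2N(N-1). \tag{2}
$$

Quaternions are represented by $2\times2$ blocks, and a Kramers pair of levels or channels is counted once. For matrices of quaternion type, $\mathrm{Tr}$ is therefore half the ordinary trace, and $\mathrm{Det}$ is the Pfaffian square root of the determinant, with $\mathrm{Det}\,1=1$. Otherwise these symbols have their usual meaning. Volume elements and delta functions of matrices refer to the norm $\|X\|^2=\mathrm{Tr}X^\dagger X$.

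We work at the spectral centre, where the mean level spacing is $\Delta=\pi/N$. The couplings enter through the diagonal matrices

$$
g=\tfrac12(\kappa^{-1}+\kappa),\qquad f=\tfrac12(\kappa^{-1}-\kappa). \tag{3}
$$

In terms of the transmission coefficients, $g_c=2/T_c-1$ and $f_c^2=g_c^2-1$.

### 2.2 Residues and nonorthogonality

The eigenvalues $\mathcal E_n=E_n-\frac i2\Gamma_n$ of $\mathcal H_{\rm eff}$ are almost surely distinct, with $\Gamma_n>0$. We put $\zeta_n=N\mathcal E_n$ and $y_n=\pi\Gamma_n/\Delta=-2\,\mathrm{Im}\,\zeta_n$. The right and left eigenvectors can be chosen as

$$
R_n=\frac{\phi_n'+i\phi_n''}{\sqrt2},\qquad L_n=\frac{\phi_n'-i\phi_n''}{\sqrt2},\qquad L_m^\dagger R_n=\delta_{mn}, \tag{4}
$$

with $\phi'_n,\phi''_n\in\mathbb F^N$. For $\beta=2$ this is no restriction, and for $\beta=1,4$ it says that $L_n$ is the time reverse of $R_n$. With the channel amplitudes $a_n=\sqrt N V^\dagger R_n$ and $b_n=\sqrt NV^\dagger L_n$, the pole expansion reads

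$$
S(E)=1-i\sum_n\frac{W_n}{NE-\zeta_n},\qquad W_n=a_nb_n^\dagger . \tag{5}
$$

Matrix elements of $\mathcal H_{\rm eff}-\mathcal H_{\rm eff}^\dagger=-iVV^\dagger$ give the Bell–Steinberger relations

$$
A_{mn}\equiv R_m^\dagger R_n=\frac{a_m^\dagger a_n}{i(\zeta_n-\zeta_m^*)},\qquad B_{mn}\equiv L_m^\dagger L_n=\frac{b_m^\dagger b_n}{i(\zeta_m-\zeta_n^*)} . \tag{6}
$$

The poles and residues thus determine the whole overlap matrix, including the Petermann factors $O_n$:

$$
\mathcal O_{mn}=\mathrm{Tr}\,B_{mn}A_{nm}=-\frac{\mathrm{Tr}\,W_mW_n^\dagger}{(\zeta_m-\zeta_n^*)^2},\qquad O_n\equiv\mathcal O_{nn}=\frac{\|W_n\|^2}{y_n^2}. \tag{7}
$$

The freedom left in (4) allows the *balanced* choice $A_{nn}=B_{nn}=\sqrt{O_n}$. Then $\hat W=W/\|W\|=\hat a\hat b^\dagger$ with $\hat a^\dagger\hat a=\hat b^\dagger\hat b=1$. Let $d\hat W$ be the uniform probability measure on such matrices. For $\beta=2$, $\hat a$ and $\hat b$ are independent unit vectors in $\mathbb C^M$. For $\beta=1$, $\hat a$ is a unit vector in $\mathbb C^M$, and for $\beta=4$ it is an orthonormal pair in $\mathbb C^{2M}$; in both cases $\hat b$ is its time reverse. Our reference measure on residues is

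$$
dW=c_M\|W\|^{\beta M-1}d\|W\|\,d\hat W,\qquad c_M=\frac{2\pi(\pi/2)^{2\nu}\,\Gamma(\beta/2)}{\Gamma(\beta M/2)\,\Gamma(\nu+1)},\qquad \nu=\tfrac\beta2(M-1). \tag{8}
$$

Under $d\hat W$, the variable $w=\mathrm{Tr}\,\hat W$ has density $\frac\nu\pi(1-|w|^2)^{\nu-1}$ in the unit disc, and is uniform on the unit circle if $M=1$. Indeed, for $\beta=2,4$ it is distributed as one component of a unit vector in $\mathbb C^{\nu+1}$. For $\beta=1$ the density is the Wishart law of the Gram matrix of $\mathrm{Re}\,\hat a$ and $\mathrm{Im}\,\hat a$, whose determinant is $(1-|w|^2)/4$.

## 3 Correlations of poles and residues

### 3.1 The general formula

Let $\mathcal R_k^{(N)}$ be the mean density of ordered $k$-tuples of different resonances with respect to $\prod_{n=1}^kd^2\zeta_n\,dW_n$. Write $a=(a_1,\dots,a_k)$, $b=(b_1,\dots,b_k)$ and $\boldsymbol\zeta=\mathrm{diag}(\zeta_1,\dots,\zeta_k)$, and define $A$ and $B$ by the right-hand sides of (6). We introduce

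$$
\Sigma=\begin{pmatrix}A&1\\1&B\end{pmatrix},\qquad 
\mathcal S=\frac\beta2\,\mathrm{Tr}\,\Sigma^{-1}\begin{pmatrix}a^\dagger ga&a^\dagger fb\\ b^\dagger fa&b^\dagger gb\end{pmatrix}, \tag{9}
$$

and the matrices of size $k+M$

$$
K_j=\begin{pmatrix}a^\dagger b+i(\boldsymbol\zeta^*-\zeta_j)-iA(\boldsymbol\zeta-\zeta_j)B&a^\dagger\sqrt{2\kappa}\\ \sqrt{2\kappa}\,b&\kappa\end{pmatrix},\qquad \Pi=0_k\oplus1_M . \tag{10}
$$

Let $\hat K$ be block diagonal, containing $\beta$ copies of each $K_j$ followed by $\beta$ copies of each $-K_j^\dagger$. Let $\hat\zeta$ be the diagonal matrix with $\zeta_j$ and $\zeta_j^*$ in the corresponding positions. Finally, set

$$
\mathcal F_k=\int dQ\;e^{-i\,\mathrm{Tr}\,\hat\zeta Q}\,\mathrm{Det}\big[i(\hat K+Q\otimes\Pi)\big]. \tag{11}
$$

Here $Q$ is a Hermitian matrix of size $2\beta k$ over the dual field $\mathbb F'=\mathbb H,\mathbb C,\mathbb R$ (for $\beta=1,2,4$), with $Q^2=1$ and $\mathrm{Tr}\,Q=0$. The measure $dQ$ is the invariant probability measure.

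Our main result is that, at fixed $k$, $M$ and $\kappa$, the limit $\mathcal R_k=\lim_{N\to\infty}\mathcal R_k^{(N)}$ equals

$$
\boxed{\;\mathcal R_k=\frac{C_k}{(\det\kappa)^{\beta k}}\prod_{n=1}^ky_n^{-\beta}\prod_{m<n}\left|\frac{\zeta_m-\zeta_n}{\zeta_m-\zeta_n^*}\right|^{2\beta}\frac{\theta(\Sigma)\,e^{-\mathcal S}}{(\mathrm{Det}\,\Sigma)^{p}}\;\mathcal F_k\;} \tag{12}
$$

where $\det\kappa=\prod_c\kappa_c$, the factor $\theta(\Sigma)$ imposes $\Sigma>0$, the exponent is $p=\frac{\beta M}2+2\beta k+2-\beta$, and

$$
C_k=4^{k(\beta k+1-\beta)}\Big(\frac\beta{2\pi}\Big)^{2k(\nu+1)}v_k,\qquad v_k=\prod_{j=1}^{\beta k}\frac{\Gamma(2j/\beta)}{\Gamma(2k+2j/\beta)} . \tag{13}
$$

Moreover, let $(\zeta_1,\dots,\zeta_k)$ range over a compact set of tuples of distinct points in the open lower half-plane. Then, uniformly for large $N$,

$$
\mathcal R_k^{(N)}\prod_ndW_n\le\mathrm{const}\prod_nO_n^{-3}\,dO_n\,d\hat W_n,\qquad O_n\ge1. \tag{14}
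$$

The limit therefore commutes with integration over the residues. In particular, $\int\mathcal R_k\prod_n dW_n$ is the $k$-point correlation function of the poles, and inserting (7) gives the mean diagonal and off-diagonal overlaps. The rest of this section proves (12) and (14).

### 3.2 Counting resonance states

It is convenient to treat $R$ and $L$ as one object. Let $\mathbb A=\mathbb F\otimes_{\mathbb R}\mathbb C$, with a new imaginary unit $\mathbf i$ that commutes with $\mathbb F$. Elements of $\mathbb R+\mathbf i\mathbb R$ will be called scalars. Put

$$
\psi=\frac{\phi'+\mathbf i\phi''}{\sqrt2}\in\mathbb A^N\cong\mathbb C^{\beta N},\qquad \psi^\sharp=\frac{\phi'^\dagger+\mathbf i\phi''^\dagger}{\sqrt2},\qquad \psi^\ddagger=\frac{\phi'^\dagger-\mathbf i\phi''^\dagger}{\sqrt2}.
$$

The substitutions $\mathbf i\to\pm i$ turn $\psi$ into $R$ and $L$, and they turn $(H-\mathbf i\hat\kappa)\psi=\psi\mathcal E$ into the right and left eigenvalue problems. The product $\psi^\sharp\psi$ is the scalar $\psi^T\psi$ of $\mathbb C^{\beta N}$, and (4) becomes $\psi_m^\sharp\psi_n=\delta_{mn}$.

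Each $\psi_n$ is fixed up to right multiplication by the group $\mathbb G=\{u\in\mathbb A:u^\sharp u=1\}$. This group is $\{\pm1\}$, $\mathbb C^*$ or $SL(2,\mathbb C)$, with Haar measure $du=\delta^{(2)}(u^\sharp u-1)\,d^{2\beta}u$. For any test function $\varphi$,

$$
\sum_n\int_{\mathbb G}du\,\varphi(\mathcal E_n,\psi_nu)=\int_{\mathbb A^N}\!d\psi\int_{\mathbb A}dZ\;\delta^{(2)}(\psi^\sharp\psi-1)\,\delta\big((H-\mathbf i\hat\kappa)\psi-\psi Z\big)\,|\chi'(Z)|^{2\beta}\varphi(Z,\psi), \tag{15}
$$

where $\chi(z)=\mathrm{Det}(\mathcal H_{\rm eff}-z)$.

To verify (15), expand $\psi=\sum_m\psi_mu_m$. This change of variables is complex orthogonal, so its Jacobian is one. The constraints become $\sum_m u_m^\sharp u_m=1$ and $u_m(\mathcal E_m-Z)=0$. The first makes some $u_n$ invertible. The second then gives $Z=\mathcal E_n$ and $u_m=0$ for $m\neq n$. Integration over $Z$ gives one, because multiplication by $u_n\in\mathbb G$ is complex orthogonal. Each other $u_m$ gives $|\mathcal E_m-\mathcal E_n|^{-2\beta}$, and these factors cancel $|\chi'|^{2\beta}$. The calculation also shows that the constraints are regular, so after averaging over $H$ the delta functions may be resolved in any order.

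The amplitude $\mathbf a=\sqrt NV^\dagger\psi\in\mathbb A^M$, taken modulo $\mathbb G$, is equivalent to the residue $W$. Its Lebesgue measure factorizes as $d\mathbf a=du\,dW$. Homogeneity and unitary invariance give $dW$ the form (8), and integrating $e^{-|\mathbf a|^2}$ fixes the constant:

$$
\pi^{\beta M}=c_M\Gamma(\beta M)\int_{\mathbb G}\frac{du}{|u|^{2\beta M}}=c_M\Gamma(\beta M)\,\frac{2^{-\beta}\pi^{\beta-1/2}\,\Gamma(\nu+1)}{\Gamma(\frac\beta2)\,\Gamma(\frac{\beta M+1}2)} .
$$

For $\beta=1$ we used that $du$ has total mass $\frac12$. For $\beta=2,4$, the Wishart law for the real and imaginary parts of $u\in\mathbb C^\beta$ shows that $\sigma=|u|^2>1$ has density $2^{1-\beta}\pi^{\beta-1/2}(\sigma^2-1)^{(\beta-3)/2}/[\Gamma(\frac\beta2)\Gamma(\frac{\beta-1}2)]$. The duplication formula now gives the value of $c_M$ in (8).

### 3.3 Averaging over the Hamiltonian

We multiply $k$ copies of (15) and restrict to distinct eigenvalues. Let $\Phi$ be the $N\times2k$ matrix over $\mathbb F$ with columns $\phi'_n,\phi''_n$. It differs from $\Psi=(R_1,\dots,R_k,L_1,\dots,L_k)$ by a fixed unitary factor, so we identify $\Phi^\dagger\Phi$ with $\Sigma=\Psi^\dagger\Psi$. Subscripts "ch" and "int" denote the first $M$ and the remaining $N-M$ rows. With $\sigma_3=1_k\oplus(-1_k)$, the eigenvalue equations read

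$$
H\Psi=N^{-1}\Psi(\boldsymbol\zeta\oplus\boldsymbol\zeta^*)+i\hat\kappa\Psi\sigma_3 . \tag{16}
$$

We first show that, for large $N$, $\Psi_{\rm int}$ has full rank almost surely. If it does not, the range of $\Psi$ contains a nonzero vector supported on the channels. This is clear when $\ker\Psi=0$. Otherwise (16) shows that $\Psi(\boldsymbol\zeta\oplus\boldsymbol\zeta^*)\xi$ is supported on the channels for every $\xi\in\ker\Psi$. These vectors cannot all vanish, since the kernel would then contain an eigenvector of $\boldsymbol\zeta\oplus\boldsymbol\zeta^*$, contrary to $L_n^\dagger R_n=1$. Now matrices $\Phi$ of rank $r$ whose range contains a channel vector depend on $\beta N(r-1)+O(1)$ real parameters, while (16) imposes $\beta Nr-O(1)$ conditions on $H$. The exceptional $H$ thus form a null set.

Write the equations in the $k$ copies of (15) as $H\Phi=\Xi$. The factors of $\sqrt2$ cancel between the volume elements and the delta functions. Relative to the range of $\Phi$ and its orthogonal complement, $H$ has diagonal blocks $h,H'$ and an off-diagonal block $h_\perp$. The equations fix $h$ and $h_\perp$, and

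$$
\langle\delta(H\Phi-\Xi)\cdots\rangle=\Big(\frac{\beta N}{4\pi}\Big)^{d_{2k}/2}\Big(\frac{\beta N}{2\pi}\Big)^{\beta k(N-2k)}\frac{\delta(\mathcal A)\,e^{-\frac{\beta N}4(\|h\|^2+2\|h_\perp\|^2)}}{(\mathrm{Det}\,\Sigma)^{\beta(N-2k-1)/2+1}}\,\langle\cdots\rangle_{H'} . \tag{17}
$$

Here $\mathcal A=\frac12(\Phi^\dagger\Xi-\Xi^\dagger\Phi)$, and $H'$ has the weight $e^{-\beta N\mathrm{Tr}H'^2/4}$. For $\Sigma=1$ this follows directly from (2). In general, orthonormalizing $\Phi$ gives $(\mathrm{Det}\,\Sigma)^{-\beta N/2}$ from the delta function on the left and $(\mathrm{Det}\,\Sigma)^{\beta(2k+1)/2-1}$ from the one on the right.

Nothing depends on the orientation of $\Phi_{\rm int}$. We may therefore use the Wishart formula [21],

$$
d\Phi_{\rm int}\to\frac{\pi^{\beta k(N-M)}}{\Gamma_{2k}(\frac\beta2(N-M))}\,\mathrm{Det}(\Sigma-\Psi_{\rm ch}^\dagger\Psi_{\rm ch})^{\frac\beta2(N-M-2k+1)-1}d\Sigma, \tag{18}
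$$

where $\Gamma_m(s)=(2\pi)^{\beta m(m-1)/4}\prod_{j=0}^{m-1}\Gamma(s-\beta j/2)$. The channel rows give $d\Phi_{\rm ch}=N^{-\beta Mk}(\det\kappa)^{-\beta k}\prod_n d\mathbf a_n$.

It remains to resolve $\delta(\mathcal A)$. The entries of $\Sigma$ are encoded by $c_{mn}=\psi_m^\sharp\psi_n$ and $\alpha_{mn}=\psi_m^\ddagger\psi_n$, with $\|\Sigma\|^2=2\sum_{m,n}(|c_{mn}|^2+|\alpha_{mn}|^2)$. The entries of $\mathcal A$ are encoded in the same way by

$$
\tfrac12(c_{mn}Z_n-Z_m^\sharp c_{mn}),\qquad \tfrac12(\alpha_{mn}Z_n-Z_m^\ddagger\alpha_{mn})+\mathbf i\,\psi_m^\ddagger\hat\kappa\psi_n .
$$

The constraints can be solved in turn.

1. The normalization $c_{nn}=1$ contributes a factor $2$.
2. The first expression at $m=n$ removes the $2(\beta-1)$ non-scalar real components of $Z_n$. It contributes $2^{1-\beta}$ and leaves $d^2\mathcal E_n$.
3. The second expression at $m=n$ fixes the $\beta$ real components of $\alpha_{nn}$ and contributes $(\Gamma_n/2)^{-\beta}$.
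4. For $m<n$, the two expressions set $c_{mn}=0$ and fix $\alpha_{mn}$. They contribute $|(\mathcal E_m-\mathcal E_n)(\mathcal E_m-\mathcal E_n^*)/4|^{-2\beta}$.

The resulting $\Sigma$ is the matrix given by (6) and (9).

To express the remaining weight, define

$$
U=\Psi\Sigma^{-1/2},\qquad F=\hat\kappa\Psi\sigma_3\Sigma^{-1/2},\qquad \mathcal T=\Sigma^{1/2}(\boldsymbol\zeta\oplus\boldsymbol\zeta^*)\Sigma^{-1/2},
$$

and let $U_\perp$ be an orthonormal frame of the complement. Equation (16) becomes $HU=U\mathcal T/N+iF$. Together with (9), this gives

$$
h=\mathcal T/N+iU^\dagger F,\qquad h_\perp=iU_\perp^\dagger F,\qquad \mathcal S=\tfrac{\beta N}2\big(\|U_{\rm ch}\|^2+\|F\|^2\big). \tag{19}
$$

Apart from constants and $\delta(\mathcal A)$, Eqs. (17) and (18) supply the weight $(\mathrm{Det}\,\Sigma)^{\beta-2-\beta M/2}\,\mathcal W_N$, where

$$
\mathcal W_N=\theta(1-U_{\rm ch}^\dagger U_{\rm ch})\,\mathrm{Det}(1-U_{\rm ch}^\dagger U_{\rm ch})^{\frac\beta2(N-M-2k+1)-1}e^{-\frac{\beta N}4(\|h\|^2+2\|h_\perp\|^2)} . \tag{20}
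$$

At fixed $\zeta_n$ and $W_n$, both $U_{\rm ch}$ and $F$ are $O(N^{-1/2})$, and $F$ is supported on the channels. Hence $h=O(N^{-1})$ and $\|h_\perp\|^2=\|F\|^2+O(N^{-2})$, so that $\mathcal W_N\to e^{-\mathcal S}$.

### 3.4 Spectral determinants

Let $R$ and $L$ now denote the two halves of $\Psi$, and put $\mathcal E=\boldsymbol\zeta/N$. The matrix elements of $\mathcal H_{\rm eff}-z$ between the columns of $(R,L,U_\perp)$ are

$$
\begin{pmatrix}A(\mathcal E-z)&\mathcal E^*-z-2iR^\dagger\hat\kappa L&-2iR^\dagger\hat\kappa U_\perp\\ \mathcal E-z&(\mathcal E-z)B&0\\0&-2iU_\perp^\dagger\hat\kappa L&H'-iU_\perp^\dagger\hat\kappa U_\perp-z\end{pmatrix}.
$$

Subtract $A$ times the second row from the first. Choose the channel rows of $U_\perp$ to be $(\eta,0)$, with $\eta=(1-U_{\rm ch}U_{\rm ch}^\dagger)^{1/2}$. This yields

$$
|\chi'(\mathcal E_j)|=\frac{|D_j|}{N^k\,\mathrm{Det}\,\Sigma}\prod_{m\le k,\;m\ne j}|\mathcal E_m-\mathcal E_j|,\qquad D_j=\mathrm{Det}\big[K_j^{(N)}\oplus0+0_k\oplus i(H'-\mathcal E_j)\big], \tag{21}
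$$

where $K_j^{(N)}=(1_k\oplus\eta)K_j(1_k\oplus\eta)\to K_j$. Collecting all factors, we obtain the exact expression

$$
\mathcal R_k^{(N)}=\frac{C_k^{(N)}}{(\det\kappa)^{\beta k}}\prod_ny_n^{-\beta}\prod_{m<n}\left|\frac{\zeta_m-\zeta_n}{\zeta_m-\zeta_n^*}\right|^{2\beta}\frac{\theta(\Sigma)\,\mathcal W_N}{(\mathrm{Det}\,\Sigma)^p}\Big\langle\prod_j|D_j|^{2\beta}\Big\rangle_{H'} . \tag{22}
$$

The constant $C_k^{(N)}$ is $2^{2k+2\beta k(k-1)}N^{-2k(\nu+1)-2\beta k^2}$ times the numerical prefactors of (17) and (18). Stirling's formula gives

$$
C_k^{(N)}\simeq2^{-\beta k}(\beta/2\pi)^{2k(\nu+1)}N^{-2\beta k^2}e^{\beta kN}. \tag{23}
$$

For the last average we use the following version of the duality [19,20]. Let $X_1,\dots,X_{2\beta k}$ be matrices with the symmetry of $\mathcal H_{\rm eff}$, and put $P=0_k\oplus1_{N-2k}$. Then

$$
\Big\langle\prod_l\mathrm{Det}(X_l+0_k\oplus H')\Big\rangle_{H'}=\Big\langle\mathrm{Det}\Big(\bigoplus_lX_l+i\mathcal Q\otimes P\Big)\Big\rangle_{\mathcal Q}, \tag{24}
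$$

where $\mathcal Q$ is Hermitian over $\mathbb F'$ with weight $e^{-N\mathrm{Tr}\,\mathcal Q^2/2}$.

To see this, write the determinants as Grassmann integrals, in which the $X_l$ enter both sides identically. For $\beta=2$, both averages produce the quartic term $-\frac1{2N}\sum_{l,l'}(\bar\vartheta_lP\vartheta_{l'})(\bar\vartheta_{l'}P\vartheta_l)$. For $\beta=1,4$, the variables that couple to $H'$ form an array $\vartheta$ with one orthogonal and one symplectic index. The real symmetric matrix couples to $\vartheta\mathcal J\vartheta^T$ and the quaternion one to $\vartheta^T\vartheta\mathcal J$, where $\mathcal J$ is the symplectic unit. The squares of these bilinears have opposite traces, which the factor $i$ compensates. The two Gaussian weights agree when written with ordinary traces, so the quartic terms again coincide.

Applied to the $D_j$ and their conjugates, Eq. (24) gives

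$$
\Big\langle\prod_j|D_j|^{2\beta}\Big\rangle=\Big\langle\mathrm{Det}(i\mathcal Q-\hat\zeta/N)^{N-2k-M}\,\mathrm{Det}\big[-i\hat K^{(N)}+(i\mathcal Q-\hat\zeta/N)\otimes\Pi\big]\Big\rangle_{\mathcal Q}. \tag{25}
$$

This integral has the fixed dimension $d'=8\beta k^2+2(\beta-2)k$, so Laplace's method applies. The function $e^{-\mathrm{Tr}\,\mathcal Q^2/2}|\mathrm{Det}\,\mathcal Q|$ attains its maximum $e^{-\beta k}$ on the orbits $\mathcal Q^2=1$. Its logarithm has second derivative $-2$ in every transverse direction.

The traceless orbit has the largest dimension, $4\beta k^2$, so the other orbits are suppressed by powers of $N$. It is a Grassmannian of volume $(8\pi)^{2\beta k^2}v_k$. On it, with $\mathcal Q=-Q$, the first factor in (25) tends to $e^{-i\mathrm{Tr}\,\hat\zeta Q}$. Hence

$$
\Big\langle\prod_j|D_j|^{2\beta}\Big\rangle=2^{-d'/2}(8N)^{2\beta k^2}e^{-\beta kN}v_k\,\big[\mathcal F_k+o(1)\big]. \tag{26}
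$$

Equations (22), (23) and (26) prove (12) and (13).

### 3.5 Integrability over the residues

To prove (14), we use balanced eigenvectors. Constants below depend only on $k$, $M$, $\kappa$ and the compact set of poles. Let $\hat\Sigma$ be $\Sigma$ rescaled to unit diagonal, so that $\mathrm{Det}\,\Sigma=\mathrm{Det}\,\hat\Sigma\prod_nO_n$.

We first control nearly singular $\hat\Sigma$. Since $h$ is Hermitian, (19) gives $\|\mathcal T-\mathcal T^\dagger\|\le2\mathcal S/\beta$. The eigenvalues of $\mathcal T$ are bounded, so its Schur form shows that $\|\mathcal T\|\le C(1+\mathcal S)$.

Let $\ell_j$ be the Lagrange polynomial that equals one at the $j$th of the $2k$ points $\zeta_n,\zeta_n^*$ and vanishes at the others. Then $U_{\rm ch}\ell_j(\mathcal T)$ is the $j$th column of $\Psi_{\rm ch}$ times the $j$th row of $\Sigma^{-1/2}$. By (6), its squared norm is at least $c\,\mathrm{Tr}(\hat\Sigma^{-1})_{jj}/N$. Therefore

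$$
\mathrm{Tr}\,\hat\Sigma^{-1}\le C(1+\mathcal S)^{4k-1}.
$$

Let $\delta$ be the smallest eigenvalue of $1-U_{\rm ch}^\dagger U_{\rm ch}$. We have $\|h_\perp\|^2\ge\delta\|F\|^2$, and the determinant in (20) is at most $\min(\delta,e^{-\|U_{\rm ch}\|^2})$. Thus $\mathcal W_N\le\delta^qe^{-\delta\mathcal S/2}\le C_q(1+\mathcal S)^{-q}$ for any fixed $q$ and large $N$. It follows that $\mathcal W_N(\mathrm{Det}\,\hat\Sigma)^{-p}$ is uniformly bounded.

We next control large $O_n$. Extract $O_n^{1/4}$ from the $n$th row and column of every block of $\hat K^{(N)}$, which produces a factor $O_n^{\beta k}$ in (25). The only unbounded terms left come from $A(\boldsymbol\zeta-\zeta_j)B$. There $\sqrt{O_n}$ multiplies a bounded matrix of rank one (counting Kramers pairs once), and it does so only in the $2\beta(k-1)$ blocks with $j\ne n$.

The second determinant in (25) is therefore bounded by $\prod_nO_n^{\beta(2k-1)}$ times a fixed polynomial in $\|\mathcal Q\|$. Laplace's method, applied to the modulus of the integrand, gives the same dependence on $N$ as in (26). Since $dW_n\propto O_n^{\beta M/2-1}dO_n\,d\hat W_n$, the total power of $O_n$ is $\beta(2k-1)-p+\beta M/2-1=-3$. This proves (14).

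## 4 Widths and nonorthogonality factors

### 4.1 Arbitrary coupling

For $k=1$, put $t=O-1$. Then $\mathrm{Det}\,\Sigma=t$, and the upper left entry of $K_1$ is $a^\dagger b-y$. Block-diagonal rotations leave the integrand of (11) unchanged. They reduce $Q$ to $\beta$ blocks with diagonal entries $\pm\lambda_j$ and off-diagonal entries $\sqrt{1-\lambda_j^2}$. The variables $\lambda_j\in[-1,1]$ follow the Jacobi weight [21]

$$
d\mu(\lambda)=\prod_{i<j}|\lambda_i-\lambda_j|^{4/\beta}\prod_{j=1}^\beta(1-\lambda_j^2)^{2/\beta-1}d\lambda_j .
$$

By Selberg's integral its total mass is $2^{\beta+2}v_1\Lambda_\beta$, with $\Lambda_\beta=1,2,6$ for $\beta=1,2,4$.

In each block we eliminate the channel rows, using $(\kappa+\lambda)^2+1-\lambda^2=2\kappa(g+\lambda)$ and $\kappa=g-f$. This leaves $\det[2\kappa(g+\lambda)]$ times the $\mathrm{Det}$ of

$$
\begin{pmatrix}a^\dagger\frac f{g+\lambda}b-y&\sqrt{1-\lambda^2}\;a^\dagger\frac1{g+\lambda}a\\[1ex] -\sqrt{1-\lambda^2}\;b^\dagger\frac1{g+\lambda}b&b^\dagger\frac f{g+\lambda}a-y\end{pmatrix}.
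$$

For $\beta=4$ the diagonal entries are scalars, and $b^\dagger(g+\lambda)^{-1}b$ is the adjugate of $a^\dagger(g+\lambda)^{-1}a$. In all three classes the last factor thus equals $y^2G(\lambda)$, with

$$
G(\lambda)=\Big|1-\sqrt O\,\mathrm{Tr}\,\frac f{g+\lambda}\hat W\Big|^2+(1-\lambda^2)\,O\;\mathrm{Tr}\,\hat W^\dagger\frac1{g+\lambda}\hat W\frac1{g+\lambda}. \tag{27}
$$

The mean number of resonances per level spacing in $dy\,dO\,d\hat W$ is $\mathcal P=\frac\pi4c_My^{\beta M}O^{\beta M/2-1}\mathcal R_1$. We arrive at

$$
\boxed{\;\mathcal P(y,O,\hat W)=\mathcal N_M\frac{y^{\beta(M+1)}O^{\beta M/2-1}}{t^{\beta M/2+\beta+2}}\,e^{-\mathcal S}\int d\mu(\lambda)\prod_{j=1}^\beta\Big[e^{-y\lambda_j}G(\lambda_j)\prod_{c=1}^M(g_c+\lambda_j)\Big]\;} \tag{28}
$$

where

$$
\mathcal S=\frac{\beta y}{2t}\Big[O\,\mathrm{Tr}\,g(\hat W\hat W^\dagger+\hat W^\dagger\hat W)-2\sqrt O\,\mathrm{Re}\,\mathrm{Tr}f\hat W\Big],\qquad
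\mathcal N_M=\frac{(\beta/2)^{2\nu+2}\,\Gamma(\beta/2)}{2\Lambda_\beta\,\Gamma(\beta M/2)\,\Gamma(\nu+1)} . \tag{29}
$$

The branching ratios are the diagonal entries of $\hat W\hat W^\dagger$. Averaging (28) over $\hat W$ gives the joint density $\mathcal P(y,O)$ of the width and the Petermann factor.

As $O\to\infty$, both $\mathcal S$ and $G(\lambda)/O$ have finite limits, and the latter is positive for $|\lambda|<1$. Hence $O^3\mathcal P(y,O)$ tends to a positive constant for every $y$, $M$, $\beta$ and set of couplings. At fixed width the Petermann factor therefore has a finite mean and an infinite variance.

For $M=1$ one has $\hat W=e^{i\theta}$, and

$$
(g+\lambda)G(\lambda)=t(\alpha-\lambda),\qquad \mathcal S=\tfrac{\beta y}2(g+\alpha),\qquad \alpha=\frac{g(O+1)-2f\sqrt O\cos\theta}t .
$$

For $\beta=1,2$ the $\lambda$ integrals are then elementary, and the average over $\theta$ gives Bessel functions. One recovers both distributions of [12], including their normalization; the width variable of that paper is our $y/2$.

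### 4.2 Perfect coupling

When all $T_c=1$, the dependence on $\hat W$ disappears. The direction of the residue is then uniform and independent of $y$ and $O$. In terms of $\xi_j=y(1+\lambda_j)$ and the Vandermonde determinant $\Delta(\xi)$,

$$
\mathcal P(y,O)=\frac{\mathcal N_M}{y^2t^3}\Big(\frac Ot\Big)^{\frac{\beta M}2-1}e^{-\beta y/t}\int_{[0,2y]^\beta}|\Delta(\xi)|^{\frac4\beta}\prod_{j=1}^\beta\xi_j^{M-2+\frac2\beta}(2y-\xi_j)^{\frac2\beta-1}\Big(2y-\xi_j+\frac{2y}t\Big)e^{-\xi_j}d\xi_j . \tag{30}
$$

The orthogonal case is particularly simple. With $m_j=\int_0^{2y}\xi^M(2y-\xi)^je^{-\xi}d\xi$,

$$
\mathcal P^{\rm goe}(y,O)=\frac{e^{-y/t}}{8\,\Gamma(M)\,y^2t^3}\Big(1+\frac1t\Big)^{M/2-1}\Big(m_2+\frac{2y}t\,m_1\Big). \tag{31}
$$

The width distribution and the mean Petermann factor involve $\omega_j=\int_0^\infty s^j(1+s)^{M/2-1}e^{-ys}ds$, where $\omega_0=e^yy^{-M/2}\Gamma(M/2,y)$. Put $d=M/2-y$. Integration by parts gives

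$$
y\omega_1=1+d\,\omega_0,\qquad y\omega_2=\omega_0+(d+1)\omega_1,\qquad m_2=2ym_0-2(d+1)m_1 .
$$

Substituting $s=1/t$ in (31), we find

$$
\rho^{\rm goe}(y)=\frac{m_0+\omega_0(m_1+d\,m_0)}{4\,\Gamma(M)\,y^2},\qquad 
\langle O\rangle_y^{\rm goe}=1+\frac{m_1+\omega_0(y\,m_0-m_1)}{m_0+\omega_0(m_1+d\,m_0)} . \tag{32}
$$

The first expression agrees with the sigma-model width distribution of [7], as quoted in [1]. The second gives the mean Petermann factor under time-reversal invariance for every $M$. For $M=2$ it reduces to

$$
\langle O\rangle_y^{\rm goe}=\frac{y(y-1)e^y+\sinh y}{2(y\cosh y-\sinh y)},
$$

which proves the formula proposed in Eq. (4.17) of [4].

### 4.3 Many equivalent channels

Let all $\kappa_c$ be equal, so that $g$ and $f$ are numbers. Then (28) depends on $\hat W$ only through $w=\mathrm{Tr}\,\hat W$. With $\epsilon=O^{-1/2}$, the joint density of $O$ and $w$ at fixed $y$ is proportional to

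$$
\frac{O^{-3}}{(1-\epsilon^2)^{3\beta/2+3}}\Big(\frac{1-|w|^2}{1-\epsilon^2}\Big)^{\nu-1}\exp\Big[\beta y\,\frac{f\epsilon\,\mathrm{Re}\,w-g\epsilon^2}{1-\epsilon^2}\Big]\Big\langle\prod_j\big(1-\lambda_j^2+|\epsilon(g+\lambda_j)-fw|^2\big)\Big\rangle . \tag{33}
$$

The average is taken with the weight $d\mu(\lambda)\prod_je^{-y\lambda_j}(g+\lambda_j)^{M-2}$.

Now let $M\to\infty$ with $\bar y=y/M$ fixed inside the resonance cloud, that is, with $c(\bar y)\equiv2g\bar y-1-f^2\bar y^2>0$. The weight concentrates at $\lambda_j=1/\bar y-g\in(-1,1)$. The last factor in (33) is bounded and tends to a positive constant on the scale $\epsilon,w\sim M^{-1/2}$. By $\ln X\le X-1$, the product of the two middle factors is at most

$$
\exp\Big[-(\nu-1)\,\frac{c(y')\epsilon^2+|w-y'f\epsilon|^2}{1-\epsilon^2}\Big],\qquad y'=\frac{\beta y}{2(\nu-1)}\to\bar y .
$$

This bound is asymptotically exact on the same scale, and it justifies dominated convergence. Integrating over $w$, we obtain for $O\sim M$

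$$
\mathcal P(O\,|\,y)\simeq\frac{\bar O^2}{O^3}e^{-\bar O/O},\qquad \bar O=\frac\beta{2M}\big[(g+1)y-M\big]\big[M-(g-1)y\big]. \tag{34}
$$

For $\beta=2$, the mean $\bar O$ agrees with [4,10]. The shape of the distribution is the one known for the complex Ginibre [22,23] and complex symmetric [14] ensembles.

## 5 Edge of the resonance cloud

Kurilov and Ostrovsky [7] conjectured that the edge profile of the resonance density at $\beta=4$ is that of class AII$^\dagger$; see also [1]. We prove this for the Gaussian ensemble, in a stronger form that includes the self-overlap.

### 5.1 Gaussian ensembles

Let $J=H_1+iH_2$, where $H_1$ and $H_2$ are Hermitian over $\mathbb F$ and of size $N\ge2$, with density $(\beta/2\pi)^{d_N}e^{-\beta\|J\|^2/2}$. For $\beta=1,2,4$ these are the Gaussian ensembles of classes AI$^\dagger$, A and AII$^\dagger$. Let $p_N(z,O)$ be the mean number of eigenvalues in $d^2z\,dO$. In this subsection $\nu=\beta(N-1)/2$.

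The counting formula (15) applies to $J$ as well. Equation (8) and the density of $w$, both with $M$ replaced by $N$, show that the quotient of $d\psi\,\delta^{(2)}(\psi^\sharp\psi-1)$ by $\mathbb G$ has radial part

$$
\frac{\nu c_N}{2\pi}\,O^{\beta N/2-2}(1-1/O)^{\nu-1}dO .
$$

Write a balanced eigenvector as $\psi=O^{1/4}\mathcal Ue_1$, with $\mathcal U$ unitary over $\mathbb A$. The matrix $\tilde J=\mathcal U^\sharp J\mathcal U$ has the same law as $J$, and $\Omega=\mathcal U^\sharp\mathcal U$ is unitary with $\Omega_{11}=O^{-1/2}$. The eigenvalue equation becomes $\tilde Je_1=\Omega e_1Z$. Four factors then appear in (15).

1. Rescaling the delta function gives $O^{-\beta N/2}$.
2. Since $\tilde J_{11}$ is a scalar, integration over the non-scalar part of $Z$ gives $O^{\beta-1}$.
3. The density of the first column of $\tilde J$ is $\frac\beta{2\pi}(\frac\beta\pi)^{2\nu}e^{-\beta|z|^2(1-1/(2O))}$.
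4. The Jacobian is $O^{-\beta}|\mathrm{Det}(J'-z\Omega')|^{2\beta}$, where $J'$ and $\Omega'$ are $\tilde J$ and $\Omega$ without their first row and column.

By unitarity of $\Omega$, the matrix $\Omega'^\dagger\Omega'$ has eigenvalues $1/O,1,\dots,1$.

We apply the Grassmann argument for (24) to both Hermitian parts of $J'$. The quartic terms belonging to the diagonal blocks of $\mathcal Q$ cancel. What remains is an off-diagonal $\beta\times\beta$ block $\mathcal Q_{12}$ over $\mathbb F'$, with weight $e^{-\|\mathcal Q_{12}\|^2}$. In terms of its squared singular values $q_j$,

$$
\langle|\mathrm{Det}(J'-z\Omega')|^{2\beta}\rangle=\frac1{\Lambda_\beta}\int_{q_j>0}|\Delta(q)|^{4/\beta}\prod_{j=1}^\beta q_j^{2/\beta-1}e^{-q_j}\,\mathrm{Det}(q_j+|z|^2\Omega'^\dagger\Omega')\,dq_j .
$$

Dualities of this type are discussed in [24]. Setting $\xi_j=q_j+|z|^2$, we obtain

$$
p_N(z,O)=\frac{2(N-1)\mathcal N_N}{\pi O^3}\Big(1-\frac1O\Big)^{\nu-1}e^{\frac{\beta|z|^2}{2O}}\int_{\xi_j>|z|^2}|\Delta(\xi)|^{\frac4\beta}\prod_{j=1}^\beta\xi_j^{N-2}(\xi_j-|z|^2)^{\frac2\beta-1}\Big(\xi_j-|z|^2+\frac{|z|^2}O\Big)e^{-\xi_j}d\xi_j . \tag{35}
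$$

This density was previously known for $\beta=1$ [14] and $\beta=2$ [23].

### 5.2 The common edge limit

In (30), put

$$
2y=M+x\sqrt M,\qquad t=\sqrt M/s,\qquad \xi_j=2y-\sqrt M\,r_j .
$$

In (35), put

$$
|z|^2=N-x\sqrt N,\qquad O=\sqrt N/s,\qquad \xi_j=|z|^2+\sqrt N\,r_j .
$$

In both cases the large powers of $\xi_j$ combine with $e^{-\xi_j}$ to give $e^{-(r_j-x)^2/2}$. The large power and the exponential outside the integral give $e^{-\beta s(s+2x)/4}$. The constants follow from Stirling's formula,

$$
\mathcal N_M\simeq\tfrac12\gamma_\beta M^{\beta/2}(e/M)^{\beta M},\qquad \gamma_\beta=\frac{(\beta/2)^{2-\beta/2}\,\Gamma(\beta/2)}{2\pi\Lambda_\beta}.
$$

As $M\to\infty$ and $N\to\infty$, respectively, we find

$$
\frac{2y^2}M\,\mathcal P(y,O)\,dO\to\Theta_\beta(x,s)\,ds,\qquad \pi\,p_N(z,O)\,dO\to\Theta_\beta(x,s)\,ds, \tag{36}
$$

with the same function

$$
\Theta_\beta(x,s)=\gamma_\beta\,s\,e^{-\beta s(s+2x)/4}\int_{r_j>0}|\Delta(r)|^{4/\beta}\prod_{j=1}^\beta r_j^{2/\beta-1}(r_j+s)\,e^{-(r_j-x)^2/2}dr_j . \tag{37}
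$$

The inequality $\ln(1+X)\le X-\frac14\min(X^2,|X|)$ gives integrable majorants in $r_j$ and $s$ at each fixed $x$. We may therefore integrate (36) over $s$. The perfectly open cavity and the Gaussian ensemble thus have the same edge profile $\int_0^\infty\Theta_\beta(x,s)\,ds$. For $\beta=4$ this is the conjectured identification.

## 6 Conclusion

Equation (12) gives all local correlation functions of the poles and residues of a chaotic scattering matrix. It provides finite-dimensional integral representations for the pole correlations at $\beta=1,4$ and for the joint law of the overlap matrix in every class. Its one-point case (28) extends the distribution of the Petermann factor to any number of inequivalent channels and to symplectic symmetry.

The derivation assumes a Gaussian Hamiltonian and a window at the spectral centre; universality for other distributions of matrix entries is not proved here. For $k\ge2$ we have not evaluated the integrals over the residues in closed form. Their many-channel limit would allow a direct test of the replica predictions [16,17] for bulk correlations in classes AI$^\dagger$ and AII$^\dagger$.
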